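\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SI}{\mathit{SI}}
\newcommand{\II}{\mathit{II}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title{A short proof of the phase transition in the partner model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partner model describes an infection among $N$ individuals who form and dissolve monogamous partnerships. Foxall, Edwards and van den Driessche found its basic reproduction number $R_0$. They proved that the infection disappears in time $O(\log N)$ if $R_0<1$, and that it can remain near an endemic equilibrium for an exponentially long time if $R_0>1$. We give a short proof of their full result that works directly with the generator. Widespread infection is handled by inequalities for the upper and lower limits of three counts, and sparse infection by one weighted count. The proof uses no approximation by differential equations, no coupling and no branching process.
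\end{abstract}

\section{Introduction}

In the contact process, infectious vertices of a graph recover at rate $1$ and infect each neighbour at rate $\lambda$. On many large graphs the infection either vanishes quickly or lasts a very long time, according to the value of $\lambda$; see \cite{Lig}. It is natural to ask what happens to this dichotomy when the contacts themselves change over time.

Foxall, Edwards and van den Driessche \cite{FED} studied the case where the contacts form a randomly evolving matching of the complete graph, so that nobody has more than one partner. They called this the \emph{partner model}, located its threshold and described the behaviour on both sides. Their proof establishes global stability for a system of mean-field equations, approximates the chain by that system, and extends the approximation to long times using a monotone coupling. For sparse infection it constructs couplings with two multitype branching processes and applies a limit theorem for the supercritical one. Later, Foxall \cite{Fox} showed that the extinction time at the threshold is of order $\sqrt N$, and Basak, Durrett and Foxall \cite{BDF} found the diffusion limit there. Both papers quote the results away from the threshold from \cite{FED}.

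Here we replace that proof by two observations. First, define upper and lower limits $\ol u$ and $\ul u$ of the vector of infection densities over an exponentially long time window. One martingale estimate shows that the limiting drift $F$ satisfies $F(\ul u)\le 0\le F(\ol u)$. Multiplying by a fixed positive vector leaves two scalar quadratic inequalities, and these identify the limits. Second, a suitably weighted number of infectious individuals has drift with the sign of $R_0-1$ whenever the infection is sparse, whatever the number of singles. Extinction, persistence and growth from one individual each follow from this in a few lines. The only outside results needed are the Perron--Frobenius theorem and standard martingale facts for finite Markov chains.

Several ingredients have earlier sources. The first observation is a stochastic form of the fluctuation method for differential equations, due to Hirsch, Hanisch and Gabriel \cite{HHG} and developed by Thieme \cite{Thi}. Counting infected partnerships to make the drift cooperative is an idea from \cite{FED}. Weighting by a Perron vector goes back at least to \cite{LY}. The closest precedent is \cite{BDF}, which uses the drift identity \eqref{eq:U} in other coordinates and, for $R_0=1$, the linear combination $\ell U$ below. Our correction to the weights is in the spirit of perturbed Lyapunov functions \cite{BP}, and the exponential estimates are of the kind found in \cite{Haj,DN}.

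\section{Statement of main results}

Fix $\lambda,r_+,r_->0$. A configuration consists of a set $V\subseteq\{1,\dots,N\}$ of infectious sites and a matching $E$ of $\{1,\dots,N\}$, whose edges are the partnerships. Unmatched sites are \emph{single}. The partner model $(V_t,E_t)$ is the Markov chain in which
\begin{itemize}
\item each infectious site becomes healthy at rate $1$,
\item each healthy site with an infectious partner becomes infectious at rate $\lambda$,
\item each pair of singles forms a partnership at rate $r_+/N$, and
\item each partnership ends at rate $r_-$.
\end{itemize}
Let $S$ and $I$ count the healthy and infectious singles, let $Y=S+I$, and let $\mathit{SS},\SI,\II$ count the partnerships with zero, one and two infectious members. A lower case letter denotes the corresponding count divided by $N$. Let $y^*$ be the root in $(0,1)$ of
\begin{equation}\label{eq:ystar}
r_-(1-y)-r_+y^2=0,
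\end{equation}
and put $\rho=r_+y^*$.

Let $m_1$ and $m_2$ be the expected numbers of infectious members of a partnership when it ends, given that it starts with one and with two infectious members, respectively. When $y=y^*$, an infectious single finds a partner before recovering with probability about $\rho/(1+\rho)$. The quantities defined in \cite[(2.2)--(2.4)]{FED} are
\begin{gather}
R_0=\frac{\rho}{1+\rho}\,m_1,\qquad \lambda_c=\sup\{\lambda\ge0:R_0\le1\},\label{eq:R0}\\
\Delta(i)=\frac{-1+r_+(y^*-i)(m_1-1)+r_+(i/2)(m_2-2)}{1+r_+(y^*-i/2)},\qquad 0\le i\le y^*.\label{eq:Delta}
\end{gather}

The following are Theorems 2.1 and 2.2 of \cite{FED}, with a closed formula for $i^*$ added to the first. Constants may depend on $\lambda,r_+,r_-$ and $\varepsilon$, but never on $N$ or on the initial configuration.

\begin{theorem}\label{thm:crit}
The conditions $\lambda_c<\infty$, $\rho>1$ and $r_+>1+1/r_-$ are equivalent. When they hold,
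\[
\lambda_c=1+\frac{2}{r_-}+\frac{(2+r_-)^2}{r_-(\rho-1)}.
\]
If $R_0>1$, then $\Delta$ has exactly one zero in $(0,y^*)$, namely
\[
i^*=\Bigl(y^*-\frac1{r_+}\Bigr)\Bigl(1-\frac{\lambda_c}{\lambda}\Bigr).
\]
In particular, $i^*\sim C(\lambda-\lambda_c)$ as $\lambda\downarrow\lambda_c$, with $C>0$.
\end{theorem}

\begin{theorem}\label{thm:main}
The partner model has the following properties.
\begin{itemize}
\item[(a)] Let $R_0\le1$ and $\varepsilon>0$. There are $C,T,\gamma>0$ such that $\PP(|V_T|\le\varepsilon N)\ge1-Ce^{-\gamma N}$ for every initial configuration.
\item[(b)] Let $R_0<1$. There are $C,T>0$ such that $\PP(V_{T+C\log N}=\emptyset)\to1$ as $N\to\infty$, uniformly in the initial configuration.
\item[(c)] Let $R_0>1$. There is a unique vector $x^*=(s^*,i^*,ss^*,si^*,ii^*)$ with $i^*>0$, $s^*+i^*=y^*$ and $\Delta(i^*)=0$ that has the following property. For each $\varepsilon>0$ there are $C,T,\gamma>0$ such that, whenever $|V_0|\ge\varepsilon N$,
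\[
\PP\bigl(|(s_t,i_t,ss_t,si_t,ii_t)-x^*|\le\varepsilon\text{ for all }T\le t\le e^{\gamma N}\bigr)\ge1-Ce^{-\gamma N}.
\]
\item[(d)] Let $R_0>1$. There are $\delta,p,C,T>0$ such that $\PP(|V_{T+C\log N}|\ge\delta N)\ge p$ whenever $V_0\ne\emptyset$.
\end{itemize}
\end{theorem}

Section~\ref{sec:drift} computes the drift. Section~\ref{sec:surv} proves Theorem~\ref{thm:crit} and constructs the weighted count. Section~\ref{sec:mf} derives the inequalities for upper and lower limits. Parts (a) and (c) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:macro}, and parts (b) and (d) in Section~\ref{sec:micro}.

\section{Drift equations}\label{sec:drift}

For a function $f$ of the configuration, write $f_t=f(V_t,E_t)$ and
\[
\LL f=\sum q\,\nabla f,\qquad \Gamma f=\sum q\,(\nabla f)^2.
\]
The sums run over the transitions out of the current configuration, $q$ is the rate of the transition and $\nabla f$ is the resulting jump of $f$. The total rate is $O(N)$. All $O(\cdot)$ bounds are uniform in $N$ and in the configuration.

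We use two standard facts about finite chains \cite[Chapter 4]{EK}. The processes
\begin{equation}\label{eq:mart}
f_t-\int_0^t(\LL f)_s\,ds\qquad\text{and}\qquad\exp\Bigl(f_t-\int_0^t(e^{-f}\LL e^f)_s\,ds\Bigr)
\end{equation}
are martingales. In the first, $f$ may also depend smoothly on time, provided that $\LL$ is replaced by $\partial_s+\LL$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we also have
\begin{equation}\label{eq:exp}
e^{-f}\LL e^f\le\LL f+\Gamma f\qquad\text{if all jumps satisfy }|\nabla f|\le1.
\end{equation}

We begin with the singles. We have $\LL Y=r_-(N-Y)-r_+Y(Y-1)/N$, so \eqref{eq:ystar} gives
\[
\LL y=-(y-y^*)\bigl(r_-+r_+(y+y^*)\bigr)+O(1/N).
\]
Put $Q=(y-y^*)^2$. Since $\Gamma y=O(1/N)$,
\begin{equation}\label{eq:Q}
\LL Q=2(y-y^*)\LL y+\Gamma y\le-2r_-Q+O(1/N).
\end{equation}

To describe the infection we use $U=(I,J,K)^\top$, where
\[
J=\SI+2\,\II,\qquad K=\SI+\II.
\]
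Thus $J$ counts infectious sites that have a partner, and $K$ counts partnerships that contain an infectious site. Note that $|V|=I+J$, $K\le J$ and $\SI=2K-J$. A transition that changes $U$ involves an infectious site, so such transitions have total rate $O(|V|)$. Each single finds a partner at rate $r_+(Y-1)/N$. Hence
\begin{equation}\label{eq:IJK}
\begin{aligned}
\LL I&=-r_+I(Y-1)/N-I+r_-J,\\
\LL J&=r_+I(Y-1)/N-(1+r_-)J+\lambda(2K-J),\\
\LL K&=r_+I(Y-1)/N-r_+I(I-1)/(2N)-r_-K-(2K-J).
\end{aligned}
\end{equation}
In the last line, the second term corrects for counting each pair of infectious singles twice. Set $a=1+r_-+\lambda$, $b=2+r_-$ and $e_3=(0,0,1)^\top$. Then \eqref{eq:IJK} reads
\begin{equation}\label{eq:U}
\LL U=AU-\frac{r_+I(I-1)}{2N}\,e_3+O\Bigl(\bigl(|y-y^*|+\tfrac1N\bigr)I\Bigr),\qquad
A=\begin{pmatrix}-(1+\rho)&r_-&0\\ \rho&-a&2\lambda\\ \rho&1&-b\end{pmatrix}.
\end{equation}
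For $u=(i,j,k)^\top=U/N$ this gives
\begin{equation}\label{eq:F}
\LL u=F(u)+O\bigl(|y-y^*|+1/N\bigr),\qquad F(u)=Au-\frac{r_+i^2}{2}\,e_3.
\end{equation}

\section{Survival analysis}\label{sec:surv}

Let $D=ab-2\lambda=(1+r_-)b+\lambda r_-$, and define
\begin{equation}\label{eq:istar}
\ell=\Bigl(1,\frac{r_-b}{D},\frac{2\lambda r_-}{D}\Bigr),\qquad
\kappa=\frac{r_+r_-\lambda}{D},\qquad
i^*=\frac{(1+\rho)(R_0-1)}{\kappa}.
\end{equation}
We use this definition of $i^*$ for all parameter values, so $i^*$ has the sign of $R_0-1$.

\begin{lemma}\label{lem:alg}
The numerator of $\Delta(i)$ equals $\kappa(i^*-i)$. Moreover,
\[
\ell A=(\kappa i^*,0,0)\qquad\text{and}\qquad \ell F(u)=\kappa\, i\,(i^*-i).
\]
\end{lemma}

\begin{proof}
Conditioning on the first transition within a partnership gives $am_1=r_-+\lambda m_2$ and $bm_2=2r_-+2m_1$. The solution is $m_1=\ell_2+\ell_3$, $m_2=2\ell_2+\ell_3$. The numerator in \eqref{eq:Delta} is therefore
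\[
\rho m_1-(1+\rho)-r_+(m_1-m_2/2)\,i=\kappa i^*-(r_+\ell_3/2)\,i=\kappa(i^*-i).
\]
The entries of $\ell A$ are $\rho m_1-(1+\rho)=\kappa i^*$, $r_--a\ell_2+\ell_3=0$ and $2\lambda\ell_2-b\ell_3=0$. The formula for $\ell F$ follows, again because $r_+\ell_3/2=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Substituting $m_1=r_-(b+2\lambda)/D$ into \eqref{eq:R0} and \eqref{eq:istar} gives
\[
r_+r_-\lambda\, i^*=\lambda r_-(\rho-1)-b(b+\rho-1).
\]
If $\rho\le1$, the right side is negative for every $\lambda$, so $\lambda_c=\infty$. If $\rho>1$, it equals $r_-(\rho-1)(\lambda-\lambda_c)$ with the stated value of $\lambda_c$. This gives both formulas, and shows that $0<i^*<y^*$ when $R_0>1$. By Lemma~\ref{lem:alg}, $i^*$ is then the only zero of $\Delta$. Finally, the left side of \eqref{eq:ystar} decreases on $[0,\infty)$. So $y^*>1/r_+$ exactly when it is positive at $1/r_+$, that is, when $r_+>1+1/r_-$.
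\end{proof}

We now construct the weighted count. A positive linear function of $U$ has the desired drift when $y$ is close to $y^*$. Otherwise $Q$ tends to decrease, and a factor depending on $Q$ makes up the difference.

\begin{lemma}\label{lem:G}
Let $R_0\ne1$. There are a function $G$ of the configuration and constants $c,C,\delta_0,\theta_0>0$ such that $|V|/C\le G\le C|V|$, the jumps of $G$ are $O(1)$, and for large $N$ the following hold.
\begin{itemize}
\item If $R_0<1$, then $\LL G\le-cG$.
\item If $R_0>1$, then $\LL e^{-\theta G}\le-c\,\theta G\,e^{-\theta G}$ whenever $G\le\delta_0N$ and $0<\theta\le\theta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $A$ is irreducible and its off-diagonal entries are nonnegative. By the Perron--Frobenius theorem \cite{Sen}, such a matrix has a real eigenvalue $\mu$ with strictly positive left and right eigenvectors $w$ and $v$. Since $\mu\,\ell v=\ell Av=\kappa i^*v_1$, the sign of $\mu$ is that of $R_0-1$. For a constant $\beta>0$ chosen below, put
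\[
H=wU,\qquad \psi=e^{-\beta\mu Q},\qquad G=H\psi.
\]
Both $H$ and $G$ are within constant factors of $|V|$. The jumps of $H$ are $O(1)$ and occur at rate $O(H)$. Those of $\psi$ are $O(1/N)$ and occur at rate $O(N)$. Consequently
\[
\nabla G=O(1),\qquad\Gamma G=O(H+H^2/N)=O(G),\qquad \LL G=\psi\LL H+H\LL\psi+O(H/N).
\]
Taylor's formula gives $\LL\psi=-\beta\mu\psi\,\LL Q+O(1/N)$. If $V=\emptyset$, both assertions are trivial. Otherwise insert \eqref{eq:Q} and \eqref{eq:U}, and divide by $\mu G$. For either sign of $\mu$,
\[
\frac{\LL G}{\mu G}\ \ge\ 1-C_0|y-y^*|+2\beta r_-(y-y^*)^2-\frac{r_+w_3I(I-1)}{2\mu NH}-O(1/N),
\]
where $C_0>0$ comes from the error term in \eqref{eq:U} and does not depend on $\beta$. Take $\beta=C_0^2/(2r_-)$. The first three terms then sum to at least $3/4$, since $1-x+x^2\ge3/4$. The fourth term, with its sign, is nonnegative if $\mu<0$, and it is $O(G/N)$ in any case.

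Thus $\LL G/(\mu G)\ge1/2$ for large $N$. This holds everywhere if $\mu<0$, and on $\{G\le\delta_0N\}$ for a small $\delta_0$ if $\mu>0$. Let $c=|\mu|/4$. The first assertion follows at once. For the second, \eqref{eq:exp} gives, for small $\theta$ and $G\le\delta_0N$,
\[
e^{\theta G}\LL e^{-\theta G}\le-\theta\LL G+\theta^2\Gamma G\le-2c\theta G+O(\theta^2G)\le-c\theta G.\qedhere
\]
\end{proof}

\section{Mean-field inequalities}\label{sec:mf}

Fix a class of initial configurations. It will be either all configurations, or those with $|V_0|\ge\varepsilon N$ for a given $\varepsilon\in(0,1]$.

\begin{definition}
A statement holds \emph{eventually} if there are $C,T,\gamma>0$ such that, for every $N$ and every initial configuration in the class, with probability at least $1-Ce^{-\gamma N}$ it holds at all times $t\in[T,e^{\gamma N}]$. For a function $f$ of the configuration that is bounded uniformly in $N$, let
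\[
\ol f=\inf\{z\in\mathbb R:f\le z\text{ eventually}\},\qquad
\ul f=\sup\{z\in\mathbb R:f\ge z\text{ eventually}\}.
\]
\end{definition}

If finitely many statements each hold eventually, so does their conjunction. Finitely many values of $N$ can always be absorbed into $C$. It follows that $\ul f\le\ol f$, that both are finite and monotone in $f$, and that neither changes when $O(1/N)$ is added to $f$. For vectors, limits and inequalities are taken coordinatewise.

\begin{lemma}\label{lem:fluct}
Let $f$ be a polynomial in $y,i,j,k$, let $\alpha>0$, and let $g=\LL f+\alpha f$. Then
\[
\ul g\le\alpha\ul f\le\alpha\ol f\le\ol g.
\]
\end{lemma}

\begin{proof}
By considering $-f$, it suffices to prove the last inequality. Fix $\eta>0$ and let $M_t=f_t-\int_0^t(\LL f)_s\,ds$. The jumps of $f$ are $O(1/N)$, so $g$ is bounded and $\Gamma f\le C/N$. By \eqref{eq:mart} and \eqref{eq:exp}, the processes $\exp(\pm\theta NM_t-C\theta^2Nt)$ are supermartingales for small $\theta>0$. The maximal inequality gives, for every integer $n\ge0$,
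\[
\PP\Bigl(\sup_{n\le t\le n+2}|M_t-M_n|>\eta\Bigr)\le2e^{-\theta\eta N+2C\theta^2N}.
\]
Fix $\theta$ so small that the right side is at most $2e^{-\theta\eta N/2}$, and sum over $n\le e^{\theta\eta N/4}$. Together with the definitions of $\ol f$ and $\ol g$, this shows that eventually
\[
|M_t-M_s|\le2\eta,\qquad f_s\le\ol f+\eta,\qquad g_s\le\ol g+\eta\qquad\text{for all }s\in[t-1,t].
\]
For such a $t$, consider $\phi(s)=f_s+M_t-M_s$ on $[t-1,t]$. This function is absolutely continuous, it satisfies $\phi(t-1)\le\ol f+3\eta$, and almost everywhere
\[
\phi'(s)=g_s-\alpha f_s\le\ol g+(1+2\alpha)\eta-\alpha\phi(s).
\]
Integrating, we find that eventually
\[
f_t=\phi(t)\le e^{-\alpha}(\ol f+3\eta)+(1-e^{-\alpha})\,\frac{\ol g+(1+2\alpha)\eta}{\alpha}.
\]
So $\ol f$ obeys the same bound. Letting $\eta\downarrow0$ and rearranging gives $\alpha\ol f\le\ol g$.
\end{proof}

\begin{proposition}\label{prop:mf}
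We have $\ul y=\ol y=y^*$ and $F(\ul u)\le0\le F(\ol u)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:fluct} with $f=Q$ and $\alpha=2r_-$, together with \eqref{eq:Q}, gives $\ol Q=0$. This is the first claim, and it implies $\ol i\le y^*$.

Now let $\alpha=\max(1+\rho,a,b)$ and $\Phi(u)=F(u)+\alpha u$. All partial derivatives of $\Phi$ are nonnegative on $\{i\le y^*\}$; the only one that is not constant is $\partial_i\Phi_3=r_+(y^*-i)$. Hence $\Phi(\ul u)\le\Phi\le\Phi(\ol u)$ on the box $[\ul u,\ol u]$. Eventually $u$ lies in any given neighbourhood of this box, and $y$ in any given neighbourhood of $y^*$. By \eqref{eq:F} and continuity, the lower and upper limits of $\LL u+\alpha u$ therefore lie between $\Phi(\ul u)$ and $\Phi(\ol u)$. Applying Lemma~\ref{lem:fluct} to each of $i,j,k$ gives $\Phi(\ul u)\le\alpha\ul u$ and $\alpha\ol u\le\Phi(\ol u)$, which is the second claim.
\end{proof}

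Multiplying by the positive vector $\ell$ and using Lemma~\ref{lem:alg}, we obtain
\begin{equation}\label{eq:quad}
\ul i\,(i^*-\ul i)\ \le\ 0\ \le\ \ol i\,(i^*-\ol i).
\end{equation}
Since every entry of $\ell$ is strictly positive, equality on the left forces $F(\ul u)=0$, and equality on the right forces $F(\ol u)=0$. A zero of $F$ is determined by its first coordinate, because the first two rows of $A$ give
\begin{equation}\label{eq:jk}
j=\frac{(1+\rho)\,i}{r_-},\qquad k=\frac{aj-\rho i}{2\lambda}.
\end{equation}

\section{Macroscopic behaviour}\label{sec:macro}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take the class of all initial configurations. Since $i^*\le0\le\ol i$, the right inequality in \eqref{eq:quad} forces $\ol i=0$ and is an equality. So $F(\ol u)=0$, and $\ol j=0$ by \eqref{eq:jk}. Hence $|V|/N=i+j\le\varepsilon$ eventually, which implies (a).
\end{proof}

When $R_0>1$, it remains only to rule out $\ul i=0$.

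\begin{lemma}\label{lem:persist}
Let $R_0>1$ and $\varepsilon>0$. There are $\varepsilon',C,\gamma>0$ such that, whenever $|V_0|\ge\varepsilon N$,
\[
\PP\bigl(|V_t|\ge\varepsilon'N\text{ for all }0\le t\le e^{\gamma N}\bigr)\ge1-Ce^{-\gamma N}.
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Take $G$, $\delta_0$ and $\theta=\theta_0$ from Lemma~\ref{lem:G}, and choose a constant $\eta\in(0,\delta_0]$ such that $|V|\ge\varepsilon N$ implies $G\ge\eta N$. Then
\[
\LL e^{-\theta G}\le CNe^{-\theta\eta N}
\]
in every configuration. Indeed, the left side is nonpositive if $G\le\eta N$. Otherwise the bound holds because $G$ has bounded jumps at total rate $O(N)$. Let $\tau$ be the first time that $G\le\eta N/2$. By optional stopping,
\[
e^{-\theta\eta N/2}\,\PP(\tau\le t)\le\EE\, e^{-\theta G_{t\wedge\tau}}\le(1+CNt)\,e^{-\theta\eta N}.
\]
For $t=e^{\theta\eta N/4}$ this gives $\PP(\tau\le t)\le(1+CN)e^{-\theta\eta N/4}$. Since $G=O(|V|)$, the lemma follows with $\gamma=\theta\eta/5$.
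\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We may assume $\varepsilon\le1$. Take the class $|V_0|\ge\varepsilon N$. With $\alpha=1+r_++r_-$, the first line of \eqref{eq:IJK} gives $\LL i+\alpha i\ge r_-|V|/N$. Lemmas~\ref{lem:fluct} and~\ref{lem:persist} then give $\alpha\ul i\ge r_-\varepsilon'>0$. Now \eqref{eq:quad} yields
\[
i^*\le\ul i\le\ol i\le i^*.
\]
Both inequalities in \eqref{eq:quad} are thus equalities. So $\ul u=\ol u=(i^*,j^*,k^*)^\top$, with $j^*$ and $k^*$ given by \eqref{eq:jk} at $i=i^*$. Hence $(y,i,j,k)$ is eventually in any given neighbourhood of $(y^*,i^*,j^*,k^*)$. Since
\[
s=y-i,\qquad ss=(1-y)/2-k,\qquad si=2k-j,\qquad ii=j-k,
\]
the estimate in (c) holds for the corresponding vector $x^*$, which does not depend on $\varepsilon$. It satisfies $i^*>0$ and $s^*+i^*=y^*$, and $\Delta(i^*)=0$ by Lemma~\ref{lem:alg}. It is unique because two distinct vectors cannot both satisfy the estimate when $\varepsilon$ is small and $N$ is large.
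\end{proof}

\section{Microscopic behaviour}\label{sec:micro}

In this section $G,c,\delta_0,\theta_0$ are as in Lemma~\ref{lem:G}, and $t_N=(2/c)\log N$.

\subsection{Subcritical case: $R_0<1$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For large $N$, the bound $\LL G\le-cG$ gives $\EE\, G_t\le G_0e^{-ct}$. Therefore
\[
\PP(V_t\ne\emptyset)\le\EE|V_t|=O(Ne^{-ct}),
\]
which is $O(1/N)$ at $t=1+t_N$.
\end{proof}

\subsection{Supercritical case: $R_0>1$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
First let $N$ be large. Let $\sigma$ be the first time that $G>\delta_0N$, and put $\theta(t)=\theta_0e^{-ct}$. On $\{G\le\delta_0N\}$, Lemma~\ref{lem:G} says exactly that $(\partial_t+\LL)e^{-\theta(t)G}\le0$. So $e^{-\theta(t)G_t}$, stopped at $\sigma$, is a supermartingale. On the event $\{\sigma>t_N\}$ we have $\theta(t_N)G_{t_N}\le\theta_0\delta_0/N$. Hence
\[
\PP(\sigma>t_N)\le\exp\bigl(\theta_0\delta_0/N-\theta_0G_0\bigr).
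\]
Since $V_0\ne\emptyset$, $G_0$ is at least a positive constant. Thus $\PP(\sigma\le t_N)\ge2p$ for some $p>0$ and all large $N$.

At time $\sigma$ a fixed positive fraction of the sites is infectious. By the strong Markov property and Lemma~\ref{lem:persist}, there are $\delta,\gamma>0$ such that, for large $N$, with conditional probability at least $1/2$ we have $|V_t|\ge\delta N$ throughout $[\sigma,\sigma+e^{\gamma N}]$. If $\sigma\le t_N$ and $N$ is large, this interval contains $1+t_N$. So there is $N_0$ such that
\[
\PP(|V_{1+t_N}|\ge\delta N)\ge p\qquad\text{for }N\ge N_0.
\]
For $N<N_0$, a given infectious site does not recover before time $1+t_N$ with probability at least $e^{-1-t_{N_0}}$. Decreasing $p$ to at most this value, and $\delta$ to at most $1/N_0$, covers these $N$ as well.
\end{proof}

\end{document}
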